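\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sym}{\mathrm{S}_+}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\newcommand{\lr}[2]{\langle #1,#2\rangle}

\title{Affine images of $\varphi$-exponential distributions and a short proof
of a characterization of $q$-Gaussian measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takatsu proved that the $\varphi$-exponential distributions with mean and
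covariance matrix parameters form a convex set in Wasserstein geometry, or are
preserved by the associated evolution equation, exactly when $\varphi$ is a
power. We give a short proof. Either property forces the family to contain
affine images of one member with a whole interval of maximal values, and a
comparison of level sets then identifies $\varphi$. The regularity assumptions
in the original stability theorems are not needed.

\medskip\noindent
\textbf{keywords:} $\varphi$-exponential distribution, $q$-Gaussian measure,
affine image, Wasserstein geometry, nonlinear diffusion.
\end{abstract}

\section{Introduction}

A Gaussian density on $\R^d$ has two descriptions. It is the exponential of a
concave quadratic polynomial, and it is an affine image of one fixed radial
density. The second description explains why the Gaussian measures form a convex
set in Wasserstein geometry. The two together explain why this set is preserved
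by the Fokker--Planck equation.

Naudts~\cite{N} studied families in which the exponential is replaced by
$\exp_\varphi$, the inverse of a primitive of $1/\varphi$. The two descriptions
then lead to two spaces, $\NN_\varphi$ and $\G_\varphi$. For $\varphi(s)=s^q$
both consist of the $q$-Gaussian measures, which are Gaussian if $q=1$. Their
convexity and their stability under an equation of porous medium type were
studied by Takatsu~\cite{qT} and by Ohara and Wada~\cite{OW}.
Takatsu~\cite{Ta} then showed that these are the only examples. For $d\ge2$ and
under a growth condition on $\varphi$, each of the following holds if and only if
$\varphi(s)=\alpha s^q$ with $\alpha>0$ and $0<q<(d+4)/(d+2)$: the two spaces
coincide; the completion of $\NN_\varphi$ is convex; $\NN_\varphi$ is stable
under the evolution equation attached to $\varphi$; $\G_\varphi$ is stable under
that equation. We know of no proof other than the original one.

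In this note all four statements are derived from one elementary fact,
Lemma~\ref{key}: if $\NN_\varphi$ contains affine images of a density $\rho\in
\NN_\varphi$ whose maxima fill an interval, then $\varphi$ is a power on
$(0,\max\rho)$. Convexity supplies such images because the geodesic to a Dirac
measure consists of dilations. Stability supplies them because the velocity field
of the equation is affine on $\NN_\varphi$, so that a solution which stays there
moves by affine maps. This replaces the main computation of~\cite{Ta}, in which
the densities are differentiated in a chart of covariance matrices, and it
removes the assumptions $\varphi(0)=0$ and $\varphi\in C^1$. We need neither a
description of the completion nor the non-branching of geodesics. The
construction of $\NN_\varphi$, carried out in~\cite{Ta} through log-convexity and
an iteration of l'H\^opital's rule, is reduced to H\"older's inequality and a
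truncation. We also prove the sufficiency statements, which are quoted
in~\cite{Ta}, and the statement on $\G_\varphi$, whose proof is omitted there.
One statement of~\cite{Ta}, which compares two different functions $\varphi$ and
$\psi$, needs a small correction; see Remark~\ref{correction}.

Several ingredients are borrowed. The relation~\eqref{pexider} and the use of a
Dirac measure come from~\cite[Section~4]{Ta}, as does the convexity of
$\G_\varphi$ (see also~\cite{Ge}). Lemma~\ref{key} is a relative of the classical
characterization of power means by homogeneity~\cite[Theorem~84]{HLP}, and
\cite[Theorem~1.3]{IST} is an analogue for generalized concavity. Affine
velocity fields are a familiar way of showing that a flow preserves Gaussian
measures (see~\cite{Pe}); here they are used in both directions.

Section~2 fixes the notation. In Section~3 we parametrize $\NN_\varphi$ by mean
and covariance matrix (Proposition~\ref{param}). Section~4 contains
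Lemma~\ref{key} and the results on coincidence and convexity
(Theorems~\ref{coincide} and~\ref{convex}). Section~5 treats stability
(Theorem~\ref{stable} and Corollary~\ref{stableG}).

\section{Preliminaries}

\subsection{Wasserstein geometry}

Let $\PP_2$ be the set of Borel probability measures on $\R^d$ with finite second
moment. It is complete for the distance $W_2$, where $W_2(\mu,\nu)^2$ is the
infimum of $\int|x-y|^2d\pi$ over all couplings $\pi$ of $\mu$ and $\nu$.
Convergence in $W_2$ implies weak convergence and convergence of means and
covariance matrices~\cite[Theorem~7.12]{Vi1}. We identify an absolutely
continuous measure with its density. An \emph{affine image} of a density $\rho$
is its push-forward by an invertible affine map $F$, that is,
\[
 F_\sharp\rho=k\,\rho\circ F^{-1},\qquad k=|\det dF|^{-1}.
\]
A subset of $\PP_2$ is \emph{convex} if any two of its points are joined by a
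constant speed minimizing geodesic lying in it. We use the following standard
description of geodesics.

\begin{theorem}[{\cite[Theorem~2.12]{Vi1}, \cite[Corollary~7.23]{Vi2}}]\label{brenier}
Let $\mu,\nu\in\PP_2$, with $\mu$ absolutely continuous. There is a convex
function $f$ with $(\nabla f)_\sharp\mu=\nu$. For any such $f$, the curve
$t\mapsto[(1-t)\id+t\nabla f]_\sharp\mu$, $t\in[0,1]$, is the only geodesic from
$\mu$ to $\nu$.
\end{theorem}

\subsection{$\varphi$-exponential function}

Let $\varphi:(0,\infty)\to(0,\infty)$ be continuous and strictly increasing, and
put $\ln_\varphi s:=\int_1^s dr/\varphi(r)$. The function $\exp_\varphi$ is the
inverse of $\ln_\varphi$, extended by $0$ below the range of $\ln_\varphi$ and by
$\infty$ above it. The class $\Ord(2/(d+2))$ of~\cite{Ta} consists of those
$\varphi$ for which, with some $\delta<2/(d+2)$, the quotient
$s^{1+\delta}/\varphi(s)$ has a finite limit as $s\downarrow0$ and tends to
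$\infty$ as $s\uparrow\infty$.

\emph{Throughout, $d\ge2$ and $\varphi,\psi\in\Ord(2/(d+2))$.} Increasing
$\delta$ if necessary, we have $0<\delta<2/(d+2)$ and, for some $K>0$,
\begin{equation}\label{growth}
 \varphi(s)\ge K^{-1}s^{1+\delta}\quad(s\le1),\qquad
 \varphi(s)\le Ks^{1+\delta}\quad(s\ge1).
\end{equation}
We call $\varphi$ a \emph{power} if $\varphi(s)=\alpha s^q$ on $(0,\infty)$ with
$\alpha>0$. Such a function lies in our class exactly when
$q\in Q_d:=(0,(d+4)/(d+2))$. It satisfies
$\ln_\varphi(ks)=\ln_\varphi k+k^{1-q}\ln_\varphi s$, or equivalently
\begin{equation}\label{scale}
 k\exp_\varphi\tau=\exp_\varphi(\ln_\varphi k+k^{1-q}\tau)\qquad(k>0,\ \tau\in\R).
\end{equation}

\section{Mean and covariance matrix parameters}

Write $\Sym$ for the set of symmetric positive definite $d\times d$ matrices. Let
$\NN_\varphi$ be the set of probability densities of the form
\begin{equation}\label{form}
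 \rho(x)=\exp_\varphi\bigl(\ln_\varphi M-\lr{x-v}{B(x-v)}\bigr),
 \qquad M>0,\ v\in\R^d,\ B\in\Sym .
\end{equation}
We call $M=\max\rho$ the \emph{peak} of $\rho$. For $s>0$, the level set
$\{\rho>s\}$ is the ellipsoid
\begin{equation}\label{level}
 \lr{x-v}{B(x-v)}<h_M(s),\qquad h_M(s):=\max\{\ln_\varphi M-\ln_\varphi s,0\}.
\end{equation}

\begin{proposition}\label{param}
We have $\NN_\varphi\subset\PP_2$. For each $(v,V)\in\R^d\times\Sym$, exactly one
element $N_\varphi(v,V)$ of $\NN_\varphi$ has mean $v$ and covariance matrix $V$.
Its parameters $M$ and $B$ are continuous functions of $V$, and
$B=c_\varphi(V)V^{-1}$ with a number $c_\varphi(V)>0$.
\end{proposition}

\begin{proof}
Put $p:=d/2$, let $\|\cdot\|_r$ be the norm of $L^r(0,\infty)$, and let $\omega$
be the volume of the unit ball. By~\eqref{growth}, $h_M(s)=O(s^{-\delta})$ as
$s\downarrow0$, and $\delta(p+1)<1$. So $\|h_M\|_p$ and $\|h_M\|_{p+1}$ are finite
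and continuous in $M$. Integrating over the level sets~\eqref{level}, we see that
\eqref{form} is a probability density with covariance matrix $V$ if and only if
\begin{equation}\label{moments}
 \sqrt{\det B}=\omega\|h_M\|_p^p,\qquad
 B=\frac{\|h_M\|_{p+1}^{p+1}}{(d+2)\|h_M\|_p^p}\,V^{-1}.
\end{equation}
Eliminating $B$ leaves the equation
\[
 R(M)^{p(p+1)}=\omega(d+2)^p\sqrt{\det V},\qquad R(M):=\|h_M\|_{p+1}/\|h_M\|_p .
\]
It therefore suffices to show that the continuous map $R:(0,\infty)\to(0,\infty)$
is bijective, and hence a homeomorphism.

Injectivity is the usual maximum entropy argument. If $R(M_1)=R(M_2)$, there are
$\rho_i=\exp_\varphi(Q_i)\in\NN_\varphi$ with peaks $M_i$ and the same mean and
covariance matrix. The $Q_i$ are quadratic, so
$\int(\rho_1-\rho_2)(Q_1-Q_2)\,dx=0$. The integrand is positive wherever
$\rho_1\ne\rho_2$. Hence $\rho_1=\rho_2$ and $M_1=M_2$.

For surjectivity put $\eta:=1/(p(p+1))$. H\"older's inequality on $(0,M)$ gives
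$R(M)\ge M^{-\eta}$, so $R(M)\to\infty$ as $M\downarrow0$. For $0<m<M$ we have
$h_M=h_m+\min\{h_M,h_M(m)\}$ and $m\,h_M(m)^p\le\|h_M\|_p^p$, whence
\[
 \|h_M\|_{p+1}\le\|h_m\|_{p+1}+\bigl(h_M(m)\|h_M\|_p^p\bigr)^{\frac1{p+1}}
 \le\|h_m\|_{p+1}+m^{-\eta}\|h_M\|_p .
\]
As $M\uparrow\infty$, \eqref{growth} gives
$\|h_M\|_p\ge(M/2)^{1+1/p}/\varphi(M)\to\infty$. Thus
$\limsup R(M)\le m^{-\eta}$ for every $m$, that is, $R(M)\to0$.
\end{proof}

Let $\G_\varphi$ be the set of affine images of $N_\varphi(0,I_d)$. This density
is radial, so by polar decomposition $\G_\varphi$ has exactly one element
$G_\varphi(v,V)$ with mean $v$ and covariance matrix $V\in\Sym$, namely the image
under $x\mapsto v+V^{1/2}x$. Thus $\NN_\varphi$ and $\G_\varphi$ are the two
spaces of~\cite[Section~4]{Ta}. We write $M_\varphi$ for the peak of
$N_\varphi(0,I_d)$.

\section{Convexity in Wasserstein geometry}

All the necessity statements rest on the next lemma.

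\begin{lemma}\label{key}
Let $\rho\in\NN_\varphi$ have peak $M$, and let $0<k_0<k_1$. Suppose that for each
$k\in[k_0,k_1]$ some affine image of $\rho$ with peak $kM$ lies in $\NN_\psi$.
Then
\begin{equation}\label{pexider}
 \psi(ks)=C(k)\varphi(s)\qquad(k_0\le k\le k_1,\ 0<s<M)
\end{equation}
for a function $C$, and $\varphi(s)=\alpha s^q$ on $(0,M)$ for some $\alpha>0$ and
$q\in\R$.
\end{lemma}

\begin{proof}
If $F_\sharp\rho$ has peak $kM$, then $\{F_\sharp\rho>ks\}=F(\{\rho>s\})$.
Comparing the volumes of these ellipsoids by~\eqref{level}, we obtain
\[
 \ln_\psi(kM)-\ln_\psi(ks)=A(k)\,(\ln_\varphi M-\ln_\varphi s)\qquad(0<s<M)
\]
with $A(k)>0$. Differentiation in $s$ gives~\eqref{pexider}, and $C$ is continuous
because $\psi$ is. Integrating~\eqref{pexider} in $k$, we find
\[
 s\varphi(s)\int_{k_0}^{k_1}C(k)\,dk=\int_{k_0s}^{k_1s}\psi(r)\,dr .
\]
The right-hand side has derivative $(k_1C(k_1)-k_0C(k_0))\varphi(s)$. Hence
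$s\varphi'(s)=q\varphi(s)$ on $(0,M)$ with a constant $q$.
\end{proof}

Note that if $\varphi$ has the form $\alpha s^q$ on $(0,M)$ for arbitrarily large
$M$, then $\alpha$ and $q$ do not depend on $M$, and $\varphi$ is a power.

\begin{theorem}\label{coincide}
The equality $G_\varphi(0,a^2I_d)=N_\psi(0,a^2I_d)$ holds for all $a>0$ if and only
if there are $\alpha,\beta>0$ and $q\in Q_d$ with
\[
 \psi(s)=\beta s^q\ \text{ on }(0,\infty),\qquad
 \varphi(s)=\alpha s^q\ \text{ on }(0,M_\varphi).
\]
In that case $\G_\varphi=\NN_\psi$. In particular, $\G_\varphi=\NN_\varphi$ if and
only if $\varphi$ is a power.
\end{theorem}

\begin{proof}
If the equality holds, Lemma~\ref{key} applies to $N_\varphi(0,I_d)$ with arbitrary
$k_0<k_1$. So $\varphi(s)=\alpha s^q$ on $(0,M_\varphi)$, and by~\eqref{pexider}
$\psi$ is a multiple of $s^q$ on $(0,kM_\varphi)$ for every $k>0$.

Conversely, if $\varphi/\psi$ is constant on $(0,M_\varphi)$, then
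$N_\varphi(0,I_d)\in\NN_\psi$ by~\eqref{level}. If $\psi$ is a power, then
$\NN_\psi$ contains the affine images of its elements by~\eqref{scale}. Hence
$G_\varphi(v,V)\in\NN_\psi$, and this density is $N_\psi(v,V)$ by
Proposition~\ref{param}.
\end{proof}

\begin{remark}\label{correction}
In~\cite[Theorem~4.1]{Ta} the condition on $\varphi$ is stated without the
restriction to $(0,M_\varphi)$. For $\varphi=\psi$, the case used in the rest
of~\cite{Ta}, this makes no difference. In general the restriction is necessary,
since $\G_\varphi$ does not see the values of $\varphi$ above $M_\varphi$. For
example, let $\psi(s)=s$ and $\varphi(s)=\max\{s,2s-1\}$. The standard Gaussian
density is smaller than $1$, so it equals $N_\varphi(0,I_d)$. Thus
$\G_\varphi=\NN_\psi$, although $\varphi$ is not a power.
\end{remark}

The completion of $\NN_\varphi$ is its closure $\overline{\NN_\varphi}$ in $\PP_2$.

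\begin{theorem}\label{convex}
Each of $\NN_\varphi$ and $\overline{\NN_\varphi}$ is convex if and only if
$\varphi$ is a power.
\end{theorem}

\begin{proof}
Suppose that one of the two sets is convex. Fix $t\in(0,1)$ and
$\rho\in\NN_\varphi$; by~\eqref{moments} its peak $M$ can be any positive number.
Take a convex function $f_\varepsilon$ with
$(\nabla f_\varepsilon)_\sharp\rho=N_\varphi(0,\varepsilon I_d)$. By
Theorem~\ref{brenier}, $[t\,\id+(1-t)\nabla f_\varepsilon]_\sharp\rho$ lies in
$\overline{\NN_\varphi}$. Since $\int|\nabla f_\varepsilon|^2\rho\,dx=d\varepsilon$,
letting $\varepsilon\downarrow0$ shows that the dilation
$\nu:=(t\,\id)_\sharp\rho$ is a limit of measures $N_\varphi(v_n,V_n)$. Then
$(v_n,V_n)$ converges to the mean $v$ and the covariance matrix $V\in\Sym$ of
$\nu$. By Proposition~\ref{param} the densities converge pointwise to
$N_\varphi(v,V)$, so $\nu=N_\varphi(v,V)$ by Scheff\'e's lemma. As $\nu$ has peak
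$t^{-d}M$ and $t$ is arbitrary, Lemma~\ref{key} with $\psi=\varphi$ applies.
Since $M$ is arbitrary, $\varphi$ is a power.

Conversely, let $\varphi$ be a power, so that $\NN_\varphi=\G_\varphi$. Given
$G_\varphi(v,V)$ and $G_\varphi(u,U)$, put
$A:=V^{-1/2}(V^{1/2}UV^{1/2})^{1/2}V^{-1/2}\in\Sym$. Then $AVA=U$, so
$x\mapsto u+A(x-v)$ sends the first measure to the second. This map is the
gradient of a convex function. By Theorem~\ref{brenier} the geodesic consists of
affine images of $G_\varphi(v,V)$, and so $\G_\varphi$ is convex. The geodesic has
the form $[(1-t)F_0+tF_1]_\sharp N_\varphi(0,I_d)$ with affine maps $F_0,F_1$, and
the sum of the squares of the coefficients of $F_i$ is the second moment of the
corresponding end point. If the end points converge in $\PP_2$, the coefficients
therefore converge along a subsequence, and the geodesics converge to a geodesic
in the closure. Hence the closure is convex too.
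\end{proof}

\section{Stability under an evolution equation}

Put $c:=c_\varphi(I_d)$ and $P(s):=\int_0^s r\,dr/\varphi(r)$. By~\eqref{growth},
$P(s)=O(s^{1-\delta})$ as $s\downarrow0$. The equation considered in~\cite{Ta} is
\begin{equation}\label{flow}
 \partial_t\rho=\dv\bigl(\rho\nabla(\ln_\varphi\rho+c|x|^2)\bigr)
 =\Delta P(\rho)+2c\dv(x\rho).
\end{equation}
By a \emph{solution} on $[0,T]$ we mean a $W_2$-continuous curve of uniformly
bounded probability densities that satisfies the last form of~\eqref{flow} in the
sense of distributions. A set of densities is \emph{stable} if each of its
elements is the initial datum of a solution, and every such solution stays in the
set. In~\cite{Ta} the class of solutions is not specified and their existence is
taken for granted, which is why we include existence in the definition. The
proofs of necessity below use only solutions on arbitrarily short intervals. The
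proof of sufficiency constructs a solution for all $t\ge0$.

On $\NN_\varphi$ the equation is a transport by affine maps.

\begin{lemma}\label{transport}
Let $(v_t,V_t)$, $t\in[0,T]$, be a continuous curve in $\R^d\times\Sym$. Put
$\rho_t:=N_\varphi(v_t,V_t)$ and $B_t:=c_\varphi(V_t)V_t^{-1}$, and let $F_t$, with
$F_0=\id$, be the flow of the affine vector field
\[
 w_t(x):=2B_t(x-v_t)-2cx .
\]
Then $\rho_t$ solves~\eqref{flow} if and only if $\rho_t=(F_t)_\sharp\rho_0$ for all
$t$.
\end{lemma}

\begin{proof}
On $(-\infty,\sup\ln_\varphi)$, the function $P\circ\exp_\varphi$ is a primitive of
$\exp_\varphi$. So $\nabla P(\rho_t)=-2B_t(x-v_t)\rho_t$, and~\eqref{flow} reads
$\partial_t\rho_t+\dv(\rho_tw_t)=0$. The curve $(F_t)_\sharp\rho_0$ solves this
linear equation. It is the only solution starting at $\rho_0$: testing with
$\zeta\circ F_t^{-1}$, where $\zeta\in C_c^\infty(\R^d)$, shows that
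$\int\zeta\circ F_t^{-1}\,\rho_t\,dx$ is constant in $t$.
\end{proof}

We also need uniqueness for~\eqref{flow}. This is Oleinik's classical argument
(see~\cite[Chapter~5]{Va}), which we include for completeness.

\begin{lemma}\label{unique}
Two solutions $\rho,\tilde\rho$ on $[0,T]$ with the same initial datum coincide.
\end{lemma}

\begin{proof}
The change of variables
\[
 u(t,y):=e^{-2cdt}(\rho_t-\tilde\rho_t)(e^{-2ct}y),\qquad
 z(t,y):=e^{2c(2-d)t}\bigl(P(\rho_t)-P(\tilde\rho_t)\bigr)(e^{-2ct}y)
\]
gives $\partial_tu=\Delta z$, so $u=\Delta Z$ with $Z(t):=\int_0^tz\,ds$. Both $u$
and $z$ lie in $L^2((0,T)\times\R^d)$, because the solutions are bounded and
$\delta<1/2$. By Plancherel's theorem in $y$,
\[
 \int_0^T\!\!\int uz\,dy\,dt=-\frac12\int|\xi|^2|\widehat Z(T,\xi)|^2d\xi\le0 .
\]
Since $P$ is strictly increasing, $uz>0$ wherever $u\ne0$. Hence $u=0$.
\end{proof}

\begin{theorem}\label{stable}
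The space $\NN_\varphi$ is stable under~\eqref{flow} if and only if $\varphi$ is a
power.
\end{theorem}

\begin{proof}
Suppose that $\NN_\varphi$ is stable. Given $M>M_\varphi$, let
$\rho_0\in\NN_\varphi$ have peak $M$, $v=0$ and $B=bI_d$. The first equation
in~\eqref{moments} gives $b>c$, since $\|h_M\|_p$ is strictly increasing in $M$. By
Lemma~\ref{transport}, the solution starting at $\rho_0$ consists of affine images
$(F_t)_\sharp\rho_0\in\NN_\varphi$. Their peaks $M/\det dF_t$ fill an interval of
positive length, because
\[
 \frac{d}{dt}\Big|_{t=0}\det dF_t=\dv w_0=2d(b-c)\neq0 .
\]
So Lemma~\ref{key} with $\psi=\varphi$ applies. Since $M>M_\varphi$ is arbitrary,
$\varphi$ is a power.

Conversely, let $\varphi(s)=\alpha s^q$. Then $N_\varphi(v,V)=G_\varphi(v,V)$, and
\eqref{scale} gives $c_\varphi(V)=c\,(\det V)^{(q-1)/2}$. Given $(v_0,V_0)$, solve
\[
 \dot v_t=-2cv_t,\qquad \dot V_t=4c_\varphi(V_t)I_d-4cV_t .
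\]
Here $V_t=e^{-4ct}(V_0+\theta_tI_d)$, where $\theta_0=0$ and
$\dot\theta_t=4e^{4ct}c_\varphi(V_t)>0$. As $d(q-1)/2<1$, the last expression grows
at most linearly in $\theta_t$ on bounded time intervals. So $V_t$ exists and lies
in $\Sym$ for all $t\ge0$. In the notation of Lemma~\ref{transport}, the two
equations can be written as
\[
 \dot v_t=w_t(v_t),\qquad \dot V_t=2(B_t-cI_d)V_t+2V_t(B_t-cI_d).
\]
The mean and the covariance matrix of $(F_t)_\sharp\rho_0$ satisfy the same linear
equations with the same initial values. Since
$(F_t)_\sharp\rho_0\in\G_\varphi=\NN_\varphi$, it follows that
$(F_t)_\sharp\rho_0=N_\varphi(v_t,V_t)$. This curve is a solution by
Lemma~\ref{transport}, and it is the only one by Lemma~\ref{unique}.
\end{proof}

\begin{corollary}\label{stableG}
The space $\G_\varphi$ is stable under~\eqref{flow} if and only if $\varphi$ is a
power.
\end{corollary}

\begin{proof}
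If $\varphi$ is a power, then $\G_\varphi=\NN_\varphi$ is stable. Conversely, let
$\G_\varphi$ be stable, and let $\rho_t$ be the solution starting at
$g:=G_\varphi(0,a^2I_d)$. It is radial, by Lemma~\ref{unique} and the rotation
invariance of~\eqref{flow}. So $\rho_t=(r_t\,\id)_\sharp g$ with $r_t>0$ continuous
and $r_0=1$. For $\zeta\in C_c^\infty(\R^d)$, we compute $\int\zeta(\rho_t-g)\,dx$
from this formula and from~\eqref{flow}. As $t\downarrow0$, this gives
\[
 (r_t-1)\Bigl(\int\lr{x}{\nabla\zeta}g\,dx+o(1)\Bigr)
 =t\Bigl(\int\bigl[P(g)\Delta\zeta-2c\lr{x}{\nabla\zeta}g\bigr]dx+o(1)\Bigr).
\]
Choosing one $\zeta$ for which the first integral is not zero shows that
$\dot r_0$ exists. Hence $\Delta P(g)+\kappa\dv(xg)=0$ with
$\kappa:=2c+\dot r_0$. On $\{g>0\}$, which is a centered ball or $\R^d$, the vector
field $g\nabla(\ln_\varphi g+\kappa|x|^2/2)$ is thus continuous, radial and
divergence free, so it vanishes. As $g$ decreases continuously to $0$ along rays,
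we get $\kappa>0$ and $g=\exp_\varphi(\ln_\varphi g(0)-\kappa|x|^2/2)$. Therefore
$G_\varphi(0,a^2I_d)=N_\varphi(0,a^2I_d)$ for every $a>0$, and $\varphi$ is a power
by Theorem~\ref{coincide}.
\end{proof}

\end{document}
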